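\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\vU}{\varUpsilon}
\newcommand{\vG}{\varGamma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
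\newcommand{\XX}{\mathbb{X}}
\newcommand{\ac}{\mathsf{ac}}
\newcommand{\sing}{\mathsf{sing}}
\newcommand{\exend}{\hfill $\Diamond$}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Spectral rigidity of inflation tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The singular continuous spectra of primitive inflation tilings of
  the line are compared. If two of them are not mutually singular, the
  inflation multipliers are multiplicatively dependent, the tile
  lengths span the same rational vector space, and the relative scale
  is confined to a discrete set. No Pisot or constant length
  assumption is needed. For binary inflation rules of non-Pisot type,
  we obtain a complete spectral classification. Any two of them are
  either spectrally isomorphic or spectrally disjoint, and the
  determinants of their Fourier matrices decide which case occurs.
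\end{abstract}

\maketitle

\section{Introduction}

By now, the spectral type is known for many inflation tilings whose
multiplier is not a Pisot--Vijayaraghavan (PV) number. The analysis of
one binary example \cite{BFGR}, and of the family
$1\mapsto 0\mapsto 01^m$ by Baake, Grimm and Ma\~{n}ibo \cite{BGM},
led to general criteria for singularity \cite{BGaM,BS22,RS,Sol25}.
Much less is known about the information that a singular continuous
spectrum carries. For pure point spectra, the Halmos--von Neumann
theorem gives the answer. For the above family, it seems to be open
even whether two different non-PV members can have equivalent
diffraction measures.

Here, we show that a singular continuous spectrum remembers the
inflation it comes from. Our first result is a spectral counterpart of
Cobham's theorem, whose combinatorial version for primitive
substitutions is due to Durand \cite{Dur}.

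\begin{theorem}\label{thm:cobham}
  Let\/ $\varrho$ and\/ $\varrho'$ be primitive, aperiodic
  substitutions on arbitrary finite alphabets, with multipliers\/
  $\lambda,\lambda'$ and vectors\/ $\ell,\ell'$ of natural tile
  lengths. Assume that the singular continuous parts of the maximal
  spectral types of the two tiling flows are not mutually singular.
  Then, the following statements hold.
\begin{enumerate}\itemsep=2pt
\item There are\/ $n,n'\in\NN$ with\/ $\lambda^n=(\lambda')^{n'}$.
\item The entries of\/ $\ell$ and those of\/ $\ell'$ span the same
  vector space over\/ $\QQ$.
\item Up to powers of\/ $\lambda$, there are only finitely many\/
  $c>0$ such that the assumption remains true when\/ $\ell'$ is
  replaced by\/ $c\,\ell'$.
\end{enumerate}
\end{theorem}

Neither of the other two spectral types behaves like this.
Substitutions of constant lengths $6$ and $12$ can have the same pure
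point spectrum, and Rudin--Shapiro type sequences in different prime
bases all have a Lebesgue component \cite{Q}.

For two letters, we can give complete invariants. If $\lambda$ is an
irrational PV number, the spectrum is pure point \cite{HS}. We call a
binary rule of \emph{non-PV type} if $\lambda$ is irrational and not a
PV number. For a tiling $\cT$ from the hull, define the
\emph{coincidence function}
\begin{equation}\label{eq:p-def}
  p(z) \, = \lim_{n\to\infty}
  \bigl(\text{fraction of $\RR$ covered by the tiles common to $\cT$
  and $\cT-\lambda^n z$}\bigr), \quad z\in\RR .
\end{equation}
Let $B^{(n)}(k)=B(k)B(\lambda k)\cdots B(\lambda^{n-1}k)$ be the
Fourier matrix of $\varrho^n$, as recalled in
Section~\ref{sec:reduction}, and let $V(\ell)$ be the rational span of
the tile lengths.

\begin{theorem}\label{thm:binary}
  For two primitive, binary inflation rules of non-PV type, with
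  natural tile lengths, the following statements are equivalent.
\begin{enumerate}\itemsep=2pt
\item The continuous parts of their diffraction measures, for one
  {\rm (}equivalently, any\/{\rm )} choice of non-zero weight vectors,
  are not mutually singular.
\item The two tiling flows are spectrally isomorphic.
\item The coincidence functions\/ $p$ and\/ $p'$ are equal.
\item One has\/ $V(\ell)=V(\ell')$, and there are\/ $n,n'\in\NN$
  with\/ $\lambda^n=(\lambda')^{n'}$ and
\[
   \bigl|\det B'^{(n')}(k)\bigr|^2 \rho(\lambda^n k) \, = \,
   \bigl|\det B^{(n)}(k)\bigr|^2 \rho(k) ,
\]
  where\/ $\rho\ne 0$ is a quotient of trigonometric polynomials with
  frequencies in\/ $V(\ell)$.
\end{enumerate}
\end{theorem}

In particular, the non-PV members of the family from \cite{BGM} are
pairwise spectrally disjoint (Corollary~\ref{coro:family}). Other tile
lengths and subshifts are treated in Theorem~\ref{thm:general}.

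The closest earlier results concern constant length. Kamae \cite{Kam}
proved mutual singularity for sums of digits in different bases,
Kwiatkowski \cite{Kwi} studied spectral isomorphism of Morse systems,
and dilates of the Thue--Morse measure are compared in \cite{AKL}. For
constant length $q$, Queff\'{e}lec \cite{Q} describes the spectrum via
measures that are invariant under multiplication by $q$ on the circle.
This brings in the rigidity theorems of Host \cite{Host} and Hochman
\cite{Hoc}, and Theorem~\ref{thm:cobham} is modelled on the latter. In
general, however, our spectral measures have no periodicity, and those
theorems do not apply.

From \cite{Hoc}, we take the idea of magnifying two measures at a
common typical point. We arrange this so that the limit is the exact
spectral measure of a \emph{local} function, for twisted versions of
both flows at once. An argument in the spirit of the Kre\u{\i}n--de
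Branges theory \cite{dB} then spreads the agreement over a set of
frequencies of positive density. For singular measures, this is only
possible if the tile lengths are in resonance.

Section~\ref{sec:setting} introduces twisted flows and local functions.
The magnification is carried out in Section~\ref{sec:magnify}, and
Theorem~\ref{thm:cobham} is proved in Section~\ref{sec:resonance}.
Section~\ref{sec:binary} contains the classification of binary rules,
together with examples. One lemma on functions of exponential type is
proved in the Appendix.

\section{Setting and basic properties}\label{sec:setting}

Let $\varrho$ be a primitive, aperiodic substitution on
$\{0,\ldots,d-1\}$. Its matrix $M$, where $M_{ij}$ counts the letters
$i$ in $\varrho(j)$, has Perron--Frobenius (PF) eigenvalue $\lambda$.
The symbolic hull $\XX$ with the shift $S$ is minimal and has a unique
invariant probability measure $\PP$; see \cite{TAO,Q} for background.

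A \emph{length vector} is a strictly positive row vector $s\in\RR^d$,
with smallest entry $s_{\min}$. The corresponding tiling flow is the
suspension of $(\XX,S)$ with roof function $w\mapsto s_{w_0}$. It is
strictly ergodic, and we denote its maximal spectral type by
$\sigma(\varrho,s)$. A length vector $\ell$ is \emph{natural} if
$\ell M=\lambda\ell$. For any $s$, the vectors $\lambda^{-n}sM^n$
converge to a natural one. As $\ell$ is proportional to a vector over
$\QQ(\lambda)$, and $\lambda$ exceeds its other conjugates in modulus,
one has the following.

\begin{fact}\label{fact:field}
  The space\/ $V(\ell)$ is a one-dimensional vector space over\/
  $\QQ(\lambda)$, and\/ $\QQ(\lambda^n)=\QQ(\lambda)$ holds for all\/
  $n\in\NN$. \qed
\end{fact}

Let $\TT_\varrho$ be the closure of $\RR\ell$ in $\TT^d=\RR^d/\ZZ^d$.
It is invariant under $x\mapsto xM$, and the character given by a
column vector $z\in\ZZ^d$ is trivial on it if and only if $\ell z=0$.
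We write $\ee(t)=\exp(2\pi\mathrm{i}t)$ and
$\widehat{\phi}(k)=\int\phi(t)\,\ee(-kt)\dd t$. The largest measure
below two positive measures $\mu$ and $\mu'$ is denoted by
$\mu\wedge\mu'$.

\subsection{Twisted flows}

We need the flow with an additional phase for each letter; compare
\cite{For,BS20}. For $w\in\XX$ and $n\in\ZZ$, define $a_n(w)\in\ZZ^d$
by $a_0=0$ and the rule that $a_{n+1}(w)-a_n(w)$ is the unit vector of
the letter $w_n$. For $x\in\TT^d$, let $\cH_{s,x}$ be the Hilbert
space of measurable functions $f$ on $\XX\times\RR$ with
\begin{equation}\label{eq:twist}
  f\bigl(w,t+s\,a_n(w)\bigr) = \ee\bigl(-x\,a_n(w)\bigr) f(S^nw,t),
  \qquad
  \|f\|^2 := \int_{\XX}\int_0^{s_{w_0}}\! |f|^2\dd t\dd\PP<\infty .
\end{equation}
Translation in the second variable, $U_tf=f(\,.\,,\,.+t)$, is a
unitary group. For $x=0$, it is the Koopman group of the tiling flow.
We write $U_t=\ee(tD)$ and
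$\langle U_tf,g\rangle=\int\ee(kt)\dd\sigma_{f,g}(k)$, with
$\sigma_f=\sigma_{f,f}$. Thus, $\widehat{\phi}(D)$ is convolution with
$\phi$ in the second variable. The projection onto the absolutely
continuous subspace is $P_{\ac}$.

A function $f$ is \emph{$R$-local} if $f(w,t)$, for
$0\leqslant t<s_{w_0}$, only depends on $t$ and $w_{-R}\cdots w_R$. It
is \emph{local} if this holds for some $R$. Local functions are dense.
Convolution with a function supported in $[-b,b]$ increases $R$ by at
most $\lceil b/s_{\min}\rceil$.

\begin{lemma}\label{lem:zoom}
  For\/ $n\in\NN$, $\xi\in\RR$ and\/ $c>0$, the formula
\[
   (Z_{n,\xi,c}f)(w,t) \, = \, (c\lambda^{-n})^{1/2}\,
   \ee(-c\,\xi t)\, f(\varrho^n w,ct)
\]
  defines an isometry\/ $Z$ from\/ $\cH_{s,x}$ into the space with
  lengths\/ $c^{-1}sM^n$ and twist\/ $(x+\xi s)M^n$. It satisfies\/
  $Z\,\Phi(D)=\Phi(\xi+D/c)\,Z$, and hence pushes spectral measures
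  forward under\/ $k\mapsto c(k-\xi)$. If\/ $f$ is local, $Zf$ is\/
  $1$-local for all large\/ $n$. If\/ $f$ is\/ $0$-local, so is\/ $Zf$.
\end{lemma}

\begin{proof}
  The map $(w,t)\mapsto(\varrho^nw,t)$ induces a factor map from the
  flow with lengths $sM^n$ to the flow with lengths $s$. By unique
  ergodicity and a comparison of total masses, it sends
  $\PP\otimes\mathrm{d}t$ to $\lambda^n\,\PP\otimes\mathrm{d}t$, which
  gives $\|Zf\|=\|f\|$. The new twist and the relation
  $ZU_h=\ee(\xi h)U_{h/c}Z$ are read off from the formula. An
  $R$-local function becomes $1$-local once all words $\varrho^n(i)$
  have at least $R$ letters.
\end{proof}

If $(s_j,x_j)\to(s,x)$, with $s$ a length vector, and
$f_j\in\cH_{s_j,x_j}$, we write $f_j\to f$ for convergence in
$L^2(\XX\times I)$ for all bounded intervals $I$. In this case,
$f\in\cH_{s,x}$. This convergence is preserved by $U_t$ and by
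convolution with compactly supported integrable functions, and inner
products converge. By L\'{e}vy's continuity theorem, the (cross)
spectral measures then converge weakly.

\begin{lemma}\label{lem:compact}
  Let\/ $(s_j,x_j)\to(s,x)$, and let\/ $f_j\in\cH_{s_j,x_j}$ be\/
  $R$-local, with\/ $R$ fixed. If the measures\/ $\sigma_{f_j}$ are
  bounded and tight, a subsequence converges to an\/ $R$-local
  function.
\end{lemma}

\begin{proof}
  On $\XX\times I$, the $f_j$ depend on $w$ only via a fixed finite
  set of coordinates. So, they form a bounded sequence in a finite sum
  of copies of $L^2(I)$. By tightness, $\|U_tf_j-f_j\|\to0$ as $t\to0$,
  uniformly in $j$. The Kolmogorov--Riesz criterion and a diagonal
  argument give the claim.
\end{proof}

\subsection{Pair correlations}

Fix $R$. For a legal word $v=v_{-R}\cdots v_R$, let $[v]$ be its
cylinder set. The twisted pair correlation measures are
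\[
   \vU_{vv'} \, = \sum_{n\in\ZZ}\int_{[v]\cap S^{-n}[v']}
   \ee\bigl(-x\,a_n(w)\bigr)\,\delta_{s\,a_n(w)}\dd\PP(w) .
\]
They are translation bounded, locally uniformly in $(s,x)$, and
vaguely continuous in $(s,x)$. For compactly supported
$\phi\in L^2(\RR)$, define $\phi^v\in\cH_{s,x}$ by
\[
   \phi^v(w,t) \, = \sum_{n:\,S^nw\in[v]}
   \ee\bigl(-x\,a_n(w)\bigr)\,\phi\bigl(t-s\,a_n(w)\bigr).
\]
Unfolding the sum gives
$\langle f,\phi^v\rangle=\int_{[v]}\int_\RR f\,\overline{\phi}\dd t\dd\PP$.
It follows that $\bigl(\widehat{\vU}_{vv'}\bigr)$ is a positive
semi-definite matrix of measures, with
\begin{equation}\label{eq:dworkin}
   \sigma_{\phi^{v'}\!,\,\chi^{v}} \, = \,
   \widehat{\phi}\;\overline{\widehat{\chi}}\;\widehat{\vU}_{vv'} .
\end{equation}
Its trace $\vG^R_{s,x}=\sum_v\widehat{\vU}_{vv}$ is a positive measure,
which is again translation bounded (locally uniformly) and vaguely
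continuous in $(s,x)$; compare \cite[Ch.~8]{TAO}. From the definition,
\begin{equation}\label{eq:covariant}
   \vG^R_{s,x+ks}(E) \, = \, \vG^R_{s,x}(E+k) .
\end{equation}

Any $R$-local function is of the form $f=\sum_v(f_v)^v$, with $f_v$
supported in $[0,s_{v_0}]$ and $\|f\|^2=\sum_v\PP[v]\,\|f_v\|_2^2$.
Since $|\widehat{f_v}|^2\leqslant s_{v_0}\|f_v\|_2^2$,
Eq.~\eqref{eq:dworkin} has the following consequence.

\begin{fact}\label{fact:dominate}
  Any\/ $R$-local\/ $f\in\cH_{s,x}$ satisfies\/
  $\sigma_f\leqslant C\|f\|^2\,\vG^R_{s,x}$, with\/
  $C=\max_v s_{v_0}/\PP[v]$. \qed
\end{fact}

\section{Magnification of spectral measures}\label{sec:magnify}

Fix a natural length vector $\ell$, and a smooth function $\psi$ with
$\|\psi\|_2=1$ that is supported in $|t|\leqslant\ell_{\min}/4$.

\subsection{Absolutely continuous part}

A weak limit of singular measures need not be singular, so we first
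control the absolutely continuous part. Let $r\geqslant0$ be the
largest integer for which there are $x\in\TT_\varrho$ and local
$f_1,\ldots,f_r\in\cH_{\ell,x}$ such that the matrix $H(k)$ of
Radon--Nikodym densities of the $(\sigma_{f_i,f_j})_{\ac}$ is
invertible on a set of positive Lebesgue measure. By
Lemma~\ref{lem:zoom}, the $f_i$ may be taken $1$-local. So, by
Eq.~\eqref{eq:dworkin}, $r$ is at most the number of legal words of
length $3$.

\begin{lemma}\label{lem:frame}
  For every\/ $y\in\TT_\varrho$, there are\/ $2$-local\/
  $g_1,\ldots,g_r\in\cH_{\ell,y}$ with\/
  $\sigma_{g_i,g_j}=\delta_{ij}\,|\widehat{\psi}(k)|^2\dd k$. The
  translates of any such family span the absolutely continuous
  subspace of\/ $\cH_{\ell,y}$.
\end{lemma}

\begin{proof}
  Take $x$ and $f_1,\ldots,f_r$ as above. For a.e.\ $\xi$, the
  sequence $(x+\xi\ell)M^n=xM^n+\lambda^n\xi\ell$ accumulates at every
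  point of $\TT_\varrho$. Indeed, the average of a non-trivial
  character over its first $N$ terms is $O(N^{-1/2})$ in
  $L^2_{\mathrm{loc}}(\mathrm{d}\xi)$, and hence tends to $0$ a.e.\
  along the squares. Also, for a.e.\ $\xi$, the total variation of
  $\sigma_{f_i,f_j}-H_{ij}(\xi)\dd k$ on
  $[\xi-\varepsilon,\xi+\varepsilon]$ is $o(\varepsilon)$.

  Choose $\xi$ with both properties and with $H(\xi)$ invertible.
  After a linear change of the $f_i$, we may assume that $H(\xi)$ is
  the identity. The functions
  $\lambda^{n/2}\,\widehat{\psi}(D)Z_{n,\xi,\lambda^n}f_i$ are
  $2$-local for large $n$. As $\widehat{\psi}$ decays rapidly, their
  cross spectral measures converge in norm to
  $\delta_{ij}|\widehat{\psi}|^2\dd k$. Lemma~\ref{lem:compact}, along
  a subsequence whose twists tend to $y$, gives the $g_i$.

  Let $f\in\cH_{\ell,y}$ be local, and let $f^\perp$ be its component
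  orthogonal to all translates of the $g_i$. The Radon--Nikodym matrix
  of $g_1,\ldots,g_r,f$ has determinant $|\widehat{\psi}|^{2r}$ times
  the density of $(\sigma_{f^\perp})_{\ac}$. This vanishes a.e.\
  because $r$ is maximal. So, $\sigma_{f^\perp}$ is singular, and the
  second claim follows from the density of local functions.
\end{proof}

\begin{lemma}\label{lem:semi}
  Let\/ $x_j\to x$ in\/ $\TT_\varrho$.
\begin{enumerate}\itemsep=2pt
\item If\/ $f_j\in\cH_{\ell,x_j}$ and\/ $f_j\to f$, then\/
  $\|P_{\ac}f\|\leqslant\liminf_j\|P_{\ac}f_j\|$.
\item If\/ $0\leqslant\mu_j\leqslant(\vG^R_{\ell,x_j})_{\sing}$ and\/
  $\mu_j\to\mu$ vaguely, then\/ $\mu\leqslant(\vG^R_{\ell,x})_{\sing}$.
\end{enumerate}
\end{lemma}

\begin{proof}
  Pass to a subsequence that realises the lower limit, and along which
  families $g^{(j)}_i$ from Lemma~\ref{lem:frame} for $x_j$ converge.
  The limit $g_i$ is such a family for $x$. For
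  $\phi_i\in C^\infty_{\mathsf{c}}(\RR)$, the vectors
  $h_j=\sum_i\widehat{\phi_i}(D)g^{(j)}_i$ are absolutely continuous
  and tend to $h=\sum_i\widehat{\phi_i}(D)g_i$. Thus,
  $|\langle f,h\rangle|\leqslant\|h\|\lim_j\|P_{\ac}f_j\|$. Such $h$
  are dense in the range of $P_{\ac}$, which proves (1).

  Apply (1) to the functions $\phi^v$ and sum over $v$. As their norms
  converge, we get
  $\int|\widehat{\phi}|^2\dd\mu\leqslant
  \int|\widehat{\phi}|^2\dd(\vG^R_{\ell,x})_{\sing}$ for all
  $\phi\in C^\infty_{\mathsf{c}}(\RR)$. Both measures are translation
  bounded, so this extends to all Schwartz functions, which gives (2).
\end{proof}

\subsection{Common singular part}\label{sec:common}

Let $\varrho'$ be a second primitive, aperiodic substitution, with a
fixed natural length vector $\ell'$. Its objects are marked by a
prime. We consider length vectors $s$ and $s'$ with
\begin{equation}\label{eq:limits}
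   \lambda^{-n}sM^n\longrightarrow\ell \quad\text{and}\quad
   (\lambda')^{-n}s'(M')^n\longrightarrow c\,\ell' ,
\end{equation}
where $s'$ is arbitrary, and assume one of the following conditions.
\begin{enumerate}\itemsep=2pt
\item[(A)] The vector $s$ is natural, so $s=\ell$.
\item[(B)] The characteristic polynomial of $M$ is irreducible, and
  $\sigma(\varrho,\ell)$ is singular.
\end{enumerate}
Under (B), we have $\TT_\varrho=\TT^d$ by Fact~\ref{fact:field}, and
$r=0$ by Lemma~\ref{lem:frame} with $y=0$. Let $G$ be the closed
subgroup of $\RR_{>0}$ generated by $\lambda$ and $\lambda'$.

By recurrence, there are $j_0\in\NN$ and a non-empty cylinder set
$W\subset\XX$ such that all $w\in W$ satisfy
$w_{-2}\cdots w_2=w_{j_0-2}\cdots w_{j_0+2}$ and have the same value
$z=a_{j_0}(w)$. We fix $W$ and $z$.

\begin{prop}\label{prop:blowup}
  There is an\/ $R$, which only depends on\/
  $\varrho,\ell,\ell'$, with the following property. If\/
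  $\sigma(\varrho,s)_{\mathsf{sc}}\not\perp\sigma(\varrho',s')$ and\/
  $u\in c\,G\cap[1,\lambda]$, there are\/ $x\in\TT_\varrho$,
  $x'\in\TT^{d'}$ and\/ $R$-local unit vectors\/ $g\in\cH_{\ell,x}$
  and\/ $g'\in\cH'_{u\ell',x'}$ such that
\begin{enumerate}\itemsep=2pt
\item $\sigma_g=\sigma_{g'}$, and this measure is singular;
\item $g$ vanishes on\/ $W\times[0,\ell_{\min}]$.
\end{enumerate}
  If\/ $s=\ell$, $s'=\ell'$, $\lambda=\lambda'$ and\/ $u=1$, one can
  take\/ $(x,x')$ in the closure of\/ $\RR(\ell,\ell')$.
\end{prop}

Property (2) prevents $g$ from being an eigenfunction, which would
carry no information.

\begin{proof}
  As local functions are dense, there are local $f\in\cH_{s,0}$ and
  $f'\in\cH'_{s',0}$ whose spectral measures have a common singular
  continuous part. By Lusin's theorem, there is a compact Lebesgue
  null set $E$ such that $\mu=\sigma_f|_E$ is non-zero and continuous,
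  while $\sigma_{f'}|_E=F\mu$ with a continuous function $F>0$ on $E$.
  \smallskip

  \emph{A partition of unity.} Let $N\in\NN$ be large, and set
  $h_n=sM^nz$, so $\lambda^{-n}h_n\to\ell z>0$. Consider the $n$ with
\begin{equation}\label{eq:scales}
   \bigl|c\,(\lambda')^{n'}\lambda^{-n}-u\bigr|<1/N
   \quad\text{for some } n'\in\ZZ .
\end{equation}
  They are the visiting times of an orbit of a circle rotation to an
  open set that meets its closure, so they have bounded gaps. Select
  $n_1<n_2<\cdots$ among them, with $n_1$ large, and with gaps that
  are bounded but so large that
\begin{equation}\label{eq:gaps}
   \sum_{i<j}h_{n_i}\,\leqslant\,\lambda^{n_j}\ell_{\min}/4
   \quad\text{for all } j .
\end{equation}
  For $j\in\NN$ and $\xi\in\RR$, define
\[
   \Phi_{j,\xi}(k) \, = \, \lambda^{n_j/2}\,
   \widehat{\psi}\bigl(\lambda^{n_j}(k-\xi)\bigr)\,
   \frac{1-\ee(kh_{n_j})}{2}\prod_{i<j}\frac{1+\ee(kh_{n_i})}{2} .
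\]
  A telescopic sum gives
\begin{equation}\label{eq:unity}
   \sum_j\int_\RR|\Phi_{j,\xi}(k)|^2\dd\xi \, = \,
   1-\prod_j\cos^2(\pi kh_{n_j}) .
\end{equation}
  The product vanishes unless $\dist(kh_{n_j},\ZZ)\to0$. By a
  classical argument of Pisot, this only happens for countably many
  $k$. Indeed, let $h_{n_{j+1}}\leqslant C h_{n_j}$, and let $k\ne k'$
  both have distances below $1/(8C)$ for all $j\geqslant J$. If
  $|k-k'|\,h_{n_J}<1/(4C)$, induction gives
  $|k-k'|\,h_{n_j}<1/(4C)$ for all $j\geqslant J$, which is absurd.
  So, for each $J$, these $k$ form a discrete set. Consequently, the
  sum in \eqref{eq:unity} equals $1$ for $\mu$-a.e.\ $k$. \smallskip

  \emph{Choice of one piece.} Consider the functions of $(j,\xi)$
  given by
\[
   I_0=\!\int\!|\Phi_{j,\xi}|^2\dd\mu ,\quad
   I_1=\!\int_{\RR\setminus E}\!|\Phi_{j,\xi}|^2
       \dd(\sigma_f+\sigma_{f'}) ,\quad
   I_2=\!\int\!\lambda^{2n_j}(k-\xi)^2|\Phi_{j,\xi}|^2\dd\mu .
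\]
  Let $E_\varepsilon$ be the closed $\varepsilon$-neighbourhood of
  $E$, write $[I]=\sum_j\int_{E_\varepsilon}I\dd\xi$, and set
  $\beta=\int_{|k|>\lambda^{n_1}\varepsilon}|\widehat{\psi}|^2$ and
  $K=1+\int k^2|\widehat{\psi}|^2$. By \eqref{eq:unity} and Fubini's
  theorem,
\begin{gather*}
   [I_0]\geqslant(1-\beta)\,\mu(E), \qquad
   [I_2]\leqslant(K-1)\,\mu(E), \\
   [I_1]\leqslant(\sigma_f+\sigma_{f'})(E_{2\varepsilon}\setminus E)
   +\beta\bigl(\|f\|^2+\|f'\|^2\bigr).
\end{gather*}
  Choosing first $\varepsilon<1/N$ small and then $n_1>N$ large, we
  get $[NI_1+I_2]<K[I_0]$. Hence, some $j$ and some
  $\xi\in E_\varepsilon$ satisfy
\begin{equation}\label{eq:good}
   NI_1+I_2 \, < \, KI_0 .
\end{equation}
  With $n=n_j$ and $n'$ from \eqref{eq:scales}, set
\[
   g_N=I_0^{-1/2}\,Z_{n,\xi,\lambda^n}\,\Phi_{j,\xi}(D)f
   \quad\text{and}\quad
   g'_N=I_0^{-1/2}\,Z'_{n',\xi,\lambda^n}\,\Phi_{j,\xi}(D)f' .
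\]
  The first function has lengths $s_N=\lambda^{-n}sM^n$ and twist
  $x_N=\xi sM^n$. As $N\to\infty$, the two length vectors tend to
  $\ell$ and $u\ell'$. \smallskip

  \emph{Locality and vanishing.} By Lemma~\ref{lem:zoom} and
  Eq.~\eqref{eq:gaps}, for large $N$, both functions arise from
  $1$-local ones by convolution with a function supported in
  $|t|\leqslant\ell z+\ell_{\min}$. So, they are $R$-local, with $R$
  as claimed. Separating the factor $1-\ee(kh_n)$, we also have
\[
   g_N \, = \, \tilde g-\ee(x_Nz)\,U_{s_Nz}\,\tilde g ,
\]
  where $\tilde g$ only involves a convolution supported in
  $|t|\leqslant\ell_{\min}/2$, and is thus $2$-local. For $w\in W$ and
  $0\leqslant t<(s_N)_{w_0}$, Eq.~\eqref{eq:twist} gives
  $g_N(w,t)=\tilde g(w,t)-\tilde g(S^{j_0}w,t)=0$. \smallskip

  \emph{Passage to the limit.} Let $\tau_N$ be the image of
  $I_0^{-1}|\Phi_{j,\xi}|^2\mu$ under $k\mapsto\lambda^n(k-\xi)$. By
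  \eqref{eq:good}, this is a probability measure with second moment
  below $K$, and $\|\sigma_{g_N}-\tau_N\|<K/N$. Along a subsequence,
  the twists converge and $\xi\to\xi_\infty\in E$. The continuity of
  $F$ and \eqref{eq:good} then give
  $\|\sigma_{g'_N}-F(\xi_\infty)\tau_N\|\to0$. By
  Lemma~\ref{lem:compact}, we may assume $g_N\to g$ and
  $F(\xi_\infty)^{-1/2}g'_N\to g'$. These are $R$-local unit vectors
  with $\sigma_g=\sigma_{g'}$, and (2) holds.

  Under (A), we have $s_N=\ell$ and $x_N\in\TT_\varrho$, while
  $\|P_{\ac}g_N\|^2<K/N$. So, $\sigma_g$ is singular by
  Lemma~\ref{lem:semi}. Under (B), this follows from $r=0$. In the
  situation of the last claim, we take $n'=n$, and the pair of twists
  is $\lambda^n\xi\,(\ell,\ell')$.
\end{proof}

\section{Analysis via resonances}\label{sec:resonance}

Proposition~\ref{prop:blowup} forces the two twisted diffraction
measures to overlap somewhere. To obtain an overlap of definite size
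at many frequencies, we use the following result, which is proved in
the Appendix.

\begin{lemma}\label{lem:many}
  Let\/ $\tau$ be a finite positive measure on\/ $\RR$, let\/
  $\delta>0$ and\/ $b=4/\delta$. Let\/ $\cP$ be the space of Fourier
  transforms of smooth functions supported in\/ $[-\delta,\delta]$,
  and assume that its closure\/ $\cK$ in\/ $L^2(\tau)$ is a proper
  subspace. Assume also that, for all\/ $\xi\in\RR$, any subspace of\/
  $\cK$ whose elements satisfy
\begin{equation}\label{eq:near}
   \int(k-\xi)^2\,|\Phi(k)|^2\dd\tau(k) \, \leqslant \,
   b^2\!\int|\Phi|^2\dd\tau
\end{equation}
  has dimension less than\/ $N$. Then, for every integer\/
  $q\geqslant2$, there are\/ $q$ consecutive points\/ $\xi$ of\/
  $2b\,\ZZ$ such that\/ \eqref{eq:near} has a non-zero solution\/
  $\Phi\in\cK$ for more than\/ $q/N$ of them.
\end{lemma}

Set $\delta=\ell_{\min}/3$ and $b=4/\delta$. With $R$ from
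Proposition~\ref{prop:blowup}, let
$R_1=R+\lceil\delta/\ell'_{\min}\rceil$. On
$[1,\lambda]\times\TT_\varrho\times\TT^{d'}$, define the \emph{overlap}
\[
   \alpha(u,x,x') \, = \, \Bigl(\bigl(\vG^{R_1}_{\ell,x}\bigr)_{\sing}
   \wedge\vG'^{\,R_1}_{u\ell',x'}\Bigr)\bigl([-3b,3b]\bigr).
\]
This function is bounded. It is also upper semi-continuous, because a
weak limit of common minorants on $[-3b,3b]$ is a common minorant for
the limiting parameters, by Lemma~\ref{lem:semi}(2) and vague
continuity. Let $\TT_u\subseteq\TT_\varrho\times\TT_{\varrho'}$ be the
closure of $\RR(\ell,u\ell')$. Means over cosets of tori refer to
normalised Haar measure.

\begin{prop}\label{prop:overlap}
  There is an\/ $\varepsilon_0>0$, which only depends on\/
  $\varrho,\varrho',\ell,\ell'$, such that, for any\/ $u,x,x'$ from
  Proposition~$\ref{prop:blowup}$, the mean of\/ $\alpha(u,.\,,.)$
  over\/ $(x,x')+\TT_u$ is at least\/ $\varepsilon_0$.
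\end{prop}

\begin{proof}
  We apply Lemma~\ref{lem:many} to $\tau=\sigma_g=\sigma_{g'}$. For
  $\Phi\in\cK$, the functions $\Phi(D)g$ and $\Phi(D)g'$ are
  $R_1$-local, and $\Phi(D)g$ vanishes on $W\times[\delta,2\delta]$.
  This is clear for $\Phi\in\cP$, and both properties pass to limits.
  If we had $\cK=L^2(\tau)$, all $U_tg$ would vanish there. Then, $g$
  would vanish on $W\times\RR$, and hence everywhere by minimality and
  \eqref{eq:twist}. So, $\cK$ is proper.

  If $\Phi\in\cK$ satisfies \eqref{eq:near}, the function
  $h=\ee(-\xi t)\,\Phi(D)g$ obeys
  $\|\partial_th\|\leqslant2\pi b\,\|h\|$. Being $R_1$-local, it is
  determined by an element of the finite sum
  $\bigoplus_vH^1(0,\ell_{v_0})$ of Sobolev spaces, weighted by
  $\PP[v]$. This sum embeds compactly into the corresponding
  $L^2$-space. Thus, the dimension hypothesis holds with an $N$ that
  is independent of $g$, $x$ and $\xi$.

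  Let $\Phi$ be a solution of \eqref{eq:near} of norm $1$. By
  Chebyshev's inequality, $|\Phi|^2\tau$ has mass at least $3/4$ in
  $[\xi-2b,\xi+2b]$. It is singular, and it is the spectral measure of
  both $\Phi(D)g$ and $\Phi(D)g'$. Let $C$ be a constant for
  Fact~\ref{fact:dominate} that works for both systems and all
  $u\in[1,\lambda]$. With Eq.~\eqref{eq:covariant}, we get
\[
   \alpha(u,x+t\ell,x'+tu\ell') \, \geqslant \, \frac{3}{4C}
   \qquad\text{for } |t-\xi|\leqslant b .
\]
  By Lemma~\ref{lem:many}, the left-hand side has average at least
  $\varepsilon_0=3/(4CN)$ over arbitrarily long intervals of $t$. By
  unique ergodicity of the linear flow, the corresponding orbit
  segments equidistribute in $(x,x')+\TT_u$. The claim follows from
  upper semi-continuity.
\end{proof}

Call $u\in[1,\lambda]$ \emph{resonant} if $\alpha(u,.\,,.)$ has mean
at least $\varepsilon_0$ over some coset of $\TT_u$ in
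$\TT_\varrho\times\TT^{d'}$.

\begin{lemma}\label{lem:finite}
  Only finitely many\/ $u$ are resonant, and they satisfy\/
  $V(\ell)\cap uV(\ell')\ne\{0\}$.
\end{lemma}

\begin{proof}
  Let $\mu$ be a singular measure, carried by a Lebesgue null set $E$,
  and let $\mu'$ be any positive Radon measure. By Fubini's theorem,
  $\mu'(E-t)=0$ for a.e.\ $t$. So, almost every translate of $\mu$ is
  singular to $\mu'$. By \eqref{eq:covariant}, this means
  $\alpha(u,x+t\ell,x')=0$ for a.e.\ $t$, for all $u,x,x'$.
  Consequently,
\begin{equation}\label{eq:zero}
   \text{$\alpha(u,.\,,.)$ has mean $0$ over every coset of }
   \TT_\varrho\times\TT_{\varrho'} .
\end{equation}

  A character $(z,z')$ is trivial on $\TT_u$ if and only if
  $\ell z+u\,\ell'z'=0$. If $V(\ell)\cap uV(\ell')=\{0\}$, we thus
  have $\TT_u=\TT_\varrho\times\TT_{\varrho'}$, and $u$ is not
  resonant.

  Now, suppose that $u_j\to u$ are distinct and resonant. We may
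  assume that representatives of the corresponding cosets converge.
  Unless $\ell z=\ell'z'=0$, the equation $\ell z+u_j\,\ell'z'=0$
  holds for at most one $j$. So, the Haar measures of these cosets
  converge weakly to that of a coset of
  $\TT_\varrho\times\TT_{\varrho'}$. As $\alpha$ is jointly upper
  semi-continuous, its mean there is at least $\varepsilon_0$, in
  contradiction to \eqref{eq:zero}.
\end{proof}

The following result contains Theorem~\ref{thm:cobham}.

\begin{theorem}\label{thm:general}
  Let\/ $s$ and\/ $s'$ satisfy Eq.~\eqref{eq:limits}, and assume
  {\rm (A)} or {\rm (B)}. If\/
  $\sigma(\varrho,s)_{\mathsf{sc}}\not\perp\sigma(\varrho',s')$, then\/
  $\lambda$ and\/ $\lambda'$ are multiplicatively dependent, one has\/
  $V(\ell)=c\,V(\ell')$, and\/ $c$ lies in one of finitely many cosets
  of\/ $\lambda^\ZZ$ that only depend on\/
  $\varrho,\varrho',\ell,\ell'$.
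\end{theorem}

\begin{proof}
  By Propositions~\ref{prop:blowup} and \ref{prop:overlap}, every
  $u\in c\,G\cap[1,\lambda]$ is resonant. By Lemma~\ref{lem:finite},
  the group $G$ is then discrete, which is the first claim. Taking
  $u\in c\lambda^\ZZ$ gives the last claim, as well as
  $V(\ell)\cap c\,V(\ell')\ne\{0\}$. By Fact~\ref{fact:field}, both
  spaces are one-dimensional over $\QQ(\lambda)=\QQ(\lambda')$, so
  they are equal.
\end{proof}

\begin{remark}
  For $s=(1,\ldots,1)$, the spectral type of the flow is the periodic
  lift of that of the subshift. So, if $\varrho$ has constant length
  or satisfies (B), the singular continuous spectrum of its subshift
  is singular to the spectrum of every primitive substitution subshift
  with a multiplicatively independent PF eigenvalue. By
  Lemma~\ref{lem:ergodic} below, (B) holds for all binary rules of
  non-PV type. We make no claim when neither of the two systems
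  satisfies (A) or (B). \exend
\end{remark}

\section{Classification of binary inflation rules}\label{sec:binary}

From now on, all tile lengths are natural.

\subsection{Coincidence measures}

In this subsection, the alphabet is still arbitrary. Let
$\nu_{vv'}(z)=\vU_{vv'}(\{z\})$ be the pair correlation coefficients
for $x=0$, and let $\bar\ell$ be the mean tile length. For words $v$
of length $2R+1$, set
\[
   p^R_n(z) \, = \, \bar\ell^{\,-1}\sum_v\ell_{v_0}\,
   \nu_{vv}(\lambda^nz).
\]
Then, $p^0_n(z)$ is the fraction in Eq.~\eqref{eq:p-def}; such
densities also underlie the criterion for pure point spectrum in
\cite{Sol97}. A common tile inflates to a common supertile. So,
$p^0_n(z)$ increases with $n$, and
$p^0_{n-j}(z)-O(R\lambda^{-j})\leqslant p^R_n(z)\leqslant p^0_n(z)$.
Hence, $p(z)$ exists and is the limit of $p^R_n(z)$ for each $R$.

The function $p$ satisfies $p(\lambda z)=p(z)$ and is the same for all
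powers of $\varrho$. It is positive at distances between equal tiles,
and it vanishes unless some $\lambda^nz$ is an integer combination of
the $\ell_i$. By Fact~\ref{fact:field}, the rational span of $\{p>0\}$
is $V(\ell)$.

Let $L\subset V(\ell)$ be a finitely generated group that contains all
$\ell_i$ and satisfies $\lambda L\subseteq L$. Its dual
$\widehat L=\mathrm{Hom}(L,\RR/\ZZ)$ is a torus, with characters
$\ee_z(y)=\ee(y(z))$. The endomorphism $(Ay)(z)=y(\lambda z)$ is
finite-to-one and preserves Haar measure. Each $k\in\RR$ defines the
element $z\mapsto kz$, and this line is dense in $\widehat L$. In
particular, $y(\ell)=(y(\ell_i))_i$ lies in $\TT_\varrho$.

Let $(\mu_y)_{y\in\widehat L}$ be a measurable, uniformly translation
bounded family of measures on $\RR$ with
$\mu_{y+k}(E)=\mu_y(E+k)$. For a bounded Borel function $\phi$ on
$\widehat L$, the set function
\begin{equation}\label{eq:lift}
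   E \, \longmapsto \int_{\widehat L}\int_E\phi(y+k)\dd\mu_y(k)\dd y
\end{equation}
is translation invariant. It is thus Lebesgue measure times a number
$\int\phi\dd\theta$, which defines a finite measure $\theta$ on
$\widehat L$, the \emph{lift} of the family. Let $\theta_{vv'}$ be the
lift of the measures $\widehat{\vU}_{vv'}$ with twist $y(\ell)$. For
this twist, $\vU_{vv'}=\sum_{z\in L}\nu_{vv'}(z)\,\ee_{-z}(y)\,\delta_z$.
Testing \eqref{eq:lift} with a Schwartz function of $k$ gives
\begin{equation}\label{eq:coeff}
   \int\ee_z\dd\theta_{vv'} \, = \, \nu_{vv'}(z)
   \qquad\text{for } z\in L .
\end{equation}
So, for $\theta^R=\bar\ell^{\,-1}\sum_v\ell_{v_0}\theta_{vv}$ and any
$R$, the images $A^n_*\theta^R$ converge weakly to an $A$-invariant
probability measure $\eta$ with $\int\ee_z\dd\eta=p(z)$. We call it
the \emph{coincidence measure}.

\begin{prop}\label{prop:transfer}
  If\/ $\sigma(\varrho,\ell)$ has an absolutely continuous part, Haar
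  measure is absolutely continuous relative to\/ $\eta$. If\/
  $\lambda=\lambda'$, if\/ $L$ contains the tile lengths of both
  rules, and if\/
  $\sigma(\varrho,\ell)_{\mathsf{sc}}\not\perp\sigma(\varrho',\ell')$,
  then\/ $\eta\not\perp\eta'$.
\end{prop}

\begin{proof}
  In the first case, $r\geqslant1$. Lemma~\ref{lem:frame} and
  Fact~\ref{fact:dominate} give
  $|\widehat{\psi}|^2\dd k\leqslant C\,\vG^2_{\ell,x}$ for all
  $x\in\TT_\varrho$. So, Haar measure is bounded by a multiple of
  $\theta^2$. Applying $A^n_*$, it is bounded by the same multiple of
  $\eta$.

  In the second case, Proposition~\ref{prop:overlap} and the last
  claim of Proposition~\ref{prop:blowup} show that $\alpha(1,.\,,.)$
  has positive mean over $\TT_1$. This torus is the image of
  $\widehat L$ under $y\mapsto(y(\ell),y(\ell'))$. Hence, the lift
  $\theta$ of the family
  $\vG^{R_1}_{\ell,y(\ell)}\wedge\vG'^{\,R_1}_{\ell',y(\ell')}$ is
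  non-zero. It is bounded by multiples of $\theta^{R_1}$ and
  $\theta'^{R_1}$. Any weak limit point of $A^n_*\theta$ has the same
  mass as $\theta$, and is bounded by multiples of $\eta$ and $\eta'$.
\end{proof}

\subsection{Reduction to a scalar problem}\label{sec:reduction}

Now, let $\varrho$ be binary and of non-PV type. Then, it is
aperiodic, both eigenvalues of $M$ have modulus larger than $1$, and
the tiling flow is weakly mixing \cite{Sol97}. Let $T_{ij}$ be the set
of positions of the tiles of type $i$ in the supertile of type $j$,
measured between left endpoints. The \emph{Fourier matrix} is
$B_{ij}=\sum_{t\in T_{ij}}\ee_t$, viewed on $\widehat L$ or on $\RR$.
We use the renormalisation relations
\begin{equation}\label{eq:reno}
   \nu_{ij}(z) \, = \, \frac{1}{\lambda}\sum_{i',j'}\,
   \sum_{t\in T_{ii'}}\,\sum_{t'\in T_{jj'}}
   \nu_{i'j'}\Bigl(\frac{z+t-t'}{\lambda}\Bigr),
\end{equation}
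which hold for all primitive inflation rules \cite{BGaM}. Set
$\kappa_j=1-\ee_{-\ell_j}$ and $Q=-\kappa_0/\kappa_1$. A subset of
$\widehat L$ is called \emph{thin} if some non-zero trigonometric
polynomial vanishes on it. Images and preimages of thin sets under $A$
are thin.

Every left endpoint of a tile is the right endpoint of its
predecessor. Therefore,
$\sum_j\bigl(\phi-\ee(-x_j)\,\phi(.-\ell_j)\bigr)^j=0$ in
$\cH_{\ell,x}$, where the upper index is the letter $j$. For
$x=y(\ell)$, Eq.~\eqref{eq:dworkin} turns this into
$\sum_j\kappa_j(y+k)\,\widehat{\vU}_{ij}=0$. By Hermitian symmetry,
outside a discrete set of $k$,
\begin{equation}\label{eq:scalar}
   \widehat{\vU}_{ij} \, = \, \overline{Q(y+k)}^{\,i}\,Q(y+k)^j\,
   \widehat{\vU}_{00} .
\end{equation}

\begin{lemma}\label{lem:simple}
  The tiling flow has simple spectrum. The continuous part of\/
  $\sigma(\varrho,\ell)$ is equivalent to that of\/
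  $\widehat{\vU}_{00}$ for\/ $x=0$, and to that of the diffraction
  measure for any non-zero weight vector.
\end{lemma}

\begin{proof}
  By weak mixing, the functions of mean zero form the continuous
  subspace. Let $\cC$ be the closed invariant subspace generated by
  the $0$-local functions $f=(f_0)^0+(f_1)^1$ of mean zero. By
  \eqref{eq:dworkin} and \eqref{eq:scalar}, the map
  $f\mapsto\widehat{f_0}+Q\widehat{f_1}$ extends to an isometry of
  $\cC$ into the $L^2$-space of the continuous part of
  $\widehat{\vU}_{00}$, which turns $U_t$ into multiplication by
  $\ee(kt)$. For $f\ne0$, the image is meromorphic and has only
  countably many zeros. So, the isometry is onto, and each such $f$ is
  cyclic for $\cC$.

  Since $Z=Z_{1,0,\lambda}$ maps such functions to such functions, we
  get $Z\cC=\cC$. Let $g$ be local and of mean zero. Then, $Z^ng$
  agrees with a $0$-local function outside a set of measure
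  $O(\lambda^{-n})$ near the tile boundaries, and has the same
  distribution as $g$. So, $\dist(g,\cC)=\dist(Z^ng,\cC)\to0$, and
  $\cC$ is the entire continuous subspace.

  Finally, for weights $(\omega_0,\omega_1)$, the diffraction measure
  is a positive multiple of
  $\sum_{i,j}\overline{\omega_i}\,\omega_j\widehat{\vU}_{ij}$. Its
  continuous part is that of $|\omega_0+\omega_1Q|^2\,\widehat{\vU}_{00}$,
  and $Q$ is not constant.
\end{proof}

\begin{lemma}\label{lem:operator}
  Thin sets are null sets for all\/ $\theta_{ij}$. The\/
  $\sigma$-finite measure\/ $\vartheta=|\kappa_1|^{-2}\theta_{00}$
  satisfies\/ $A_*(\phi\,\vartheta)=(\cL\phi)\,\vartheta$ for
  non-negative or\/ $\vartheta$-integrable\/ $\phi$, where
\[
   (\cL\phi)(y) \, = \, \frac{1}{\lambda\,|\ker A|}
   \sum_{A\tilde y=y}|\det B(\tilde y)|^2\,\phi(\tilde y).
\]
\end{lemma}

\begin{proof}
  Eigenfunctions $f,g\in\cH_{\ell,x}$ have constant modulus, and
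  $f\overline g$ is an eigenfunction of the tiling flow. By weak
  mixing, $\vG^0_{\ell,x}$ thus has at most one atom, whose mass is
  bounded uniformly in $x$. For the family of pure point parts and
  $\phi=1$, the translation invariant measure \eqref{eq:lift} is then
  finite, and hence zero. A thin set meets each line $y+\RR$ in a
  countable set, so the first claim follows. By \eqref{eq:scalar}, we
  get $\theta_{ij}=\overline Q^{\,i}Q^j\,\theta_{00}$.

  Next, for bounded Borel functions $\phi$, we have
\[
   A_*(\phi\,\theta_{00}) \, = \, \frac{1}{\lambda\,|\ker A|}
   \sum_{i,j}\Bigl(\,\sum_{A\tilde y=y}\phi(\tilde y)\,
   B_{0i}(\tilde y)\,\overline{B_{0j}(\tilde y)}\Bigr)\theta_{ij} .
\]
  It suffices to compare Fourier coefficients when $\phi$ is a
  character. The average of $\ee_z$ over $A^{-1}y$ is
  $\ee_{z/\lambda}(y)$ for $z\in\lambda L$, and $0$ otherwise. So, by
  \eqref{eq:coeff}, this comparison is Eq.~\eqref{eq:reno}.

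  A telescopic sum over a supertile gives
  $\sum_i\kappa_i\,\overline{B_{ij}}=\kappa_j\circ A$, which is the
  invariant section of \cite{RS,Sol25}. It implies
\[
   \overline{B_{00}}+\overline{B_{01}}\;(Q\circ A) \, = \,
   \frac{\kappa_1}{\kappa_1\circ A}\;\overline{\det B}.
\]
  Together with $\theta_{ij}=\overline Q^{\,i}Q^j\,\theta_{00}$, the
  last two displays give the formula for $\cL$.
\end{proof}

The next lemma identifies $\eta$ as a $g$-measure in the sense of
Keane \cite{Kea}, with a rational $g$-function.

\begin{lemma}\label{lem:ergodic}
  There is a finite-dimensional space\/ $\cV$ of trigonometric
  polynomials such that, for each trigonometric polynomial\/ $\phi$,
  one has\/ $\cL^n\phi\in\cV$ for all large\/ $n$. Moreover,
  $\eta=h\,\vartheta$ with\/ $0\leqslant h=\cL h\in\cV$. The measure\/
  $\eta$ is ergodic for\/ $A$, and\/ $\sigma(\varrho,\ell)$ is
  singular.
\end{lemma}

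\begin{proof}
  The function $\cL\ee_z$ is a combination of characters
  $\ee_{(z+z')/\lambda}$, with $z'$ from a fixed finite set. Division
  by $\lambda$ is a contraction of $L\otimes\RR$ in a suitable norm.
  So, the characters from a large ball span a space $\cV$ as required.

  We have $\theta^0=\phi_0\vartheta$ with
  $\phi_0=\bar\ell^{\,-1}\bigl(\ell_0|\kappa_1|^2+\ell_1|\kappa_0|^2\bigr)$,
  and hence $A^n_*\theta^0=(\cL^n\phi_0)\,\vartheta$. On the
  $\vartheta$-integrable elements of $\cV$, the map
  $\phi\mapsto\phi\,\vartheta$ is injective, with finite-dimensional
  range. Thus, $\cL^n\phi_0$ converges to some $h$ with the stated
  properties. The adjoint of composition with $A$ on $L^2(\eta)$ is
  then
\begin{equation}\label{eq:G}
   \cG\phi \, = \, \cL(h\phi)/h .
\end{equation}

  By the mean ergodic theorem, the Ces\`{a}ro means of $\cG^n\phi$
  converge to the projection of $\phi$ onto the invariant functions.
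  For trigonometric polynomials, and then by density for all $\phi$,
  this projection lies in $\cV/h$. So, the indicator function of an
  invariant set is $h_1/h$ with $h_1\in\cV$. Then, $h_1(h-h_1)$
  vanishes $\eta$-a.e., and hence identically. This forces $h_1=0$ or
  $h_1=h$, so $\eta$ is ergodic.

  Finally, $\eta$ is not Haar measure, as $p(z)>0$ for some non-zero
  $z\in L$. Being ergodic, it cannot dominate Haar measure either.
  The last claim now follows from Proposition~\ref{prop:transfer}.
\end{proof}

\subsection{Complete invariants}

\begin{proof}[Proof of Theorem~$\ref{thm:binary}$]
  By Lemma~\ref{lem:simple}, statement (1) does not depend on the
  weights, and it follows from (2). \smallskip

  (1) $\Rightarrow$ (3). The continuous spectra are singular by
  Lemma~\ref{lem:ergodic}, so Theorem~\ref{thm:cobham} applies.
  Passing to powers, we may assume $\lambda=\lambda'$, and we choose a
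  common group $L$. By Proposition~\ref{prop:transfer}, the ergodic
  measures $\eta$ and $\eta'$ are not mutually singular, and hence
  equal. So, $p=p'$ on $L$, and then on $\bigcup_n\lambda^{-n}L$. Both
  functions vanish elsewhere. \smallskip

  (3) $\Rightarrow$ (2). The function $p$ determines $V(\ell)$, and
  thus the field $\QQ(\lambda)$. Let $L$ be the module generated by
  all four tile lengths over the ring of integers of this field. Then,
  $\eta=\eta'$, which gives
\[
   |\kappa'_1|^2\,h\;\theta_{00} \, = \, |\kappa_1|^2\,h'\,\theta'_{00}.
\]
  By \eqref{eq:coeff}, this is an identity between finite linear
  combinations of translates of the untwisted measures $\vU_{00}$ and
  $\vU'_{00}$. Its Fourier transform on $\RR$ reads
  $|\kappa'_1|^2h\,\widehat{\vU}_{00}=|\kappa_1|^2h'\,\widehat{\vU}'_{00}$.
  The factors have discrete zero sets, so the continuous parts are
  equivalent. By Lemma~\ref{lem:simple}, both flows have simple
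  spectrum of the same type. \smallskip

  (3) $\Rightarrow$ (4). As (1) holds as well, we may again assume
  $\lambda=\lambda'$ and $\eta=\eta'$, with $V(\ell)=V(\ell')$. Then,
  $\cG\phi=\cG'\phi$ holds off a thin set, for each character $\phi$.
  Finitely many characters suffice to span all functions on each fibre
  of $A$. So, Eq.~\eqref{eq:G} gives
\[
   |\det B|^2\,\frac{h}{h\circ A} \, = \,
   |\det B'|^2\,\frac{h'}{h'\circ A},
\]
  and we can take $\rho=h/h'$. \smallskip

  (4) $\Rightarrow$ (3). We may assume $n=n'=1$, and choose a common
  $L$ that contains the frequencies of $\rho$. The identity in (4)
  extends to $\widehat L$, and gives
  $\cL(|\rho|\phi)=|\rho|\,\cL'\phi$ off a thin set. So,
  $F=|\rho|h'/h$ satisfies $\cG F=F$. For $t>0$, we get
  $\cG\min(F,t)\leqslant\min(F,t)$, with equality $\eta$-a.e.\ by
  integration. By ergodicity, $F$ is $\eta$-a.e.\ constant. Since
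  $F^2$ is a quotient of trigonometric polynomials, $F$ is constant
  off a thin set. Thus, $\cG$ and $\cG'$ are given by the same formula.

  For a trigonometric polynomial $\phi$, the functions $\cG^n\phi$ and
  the constants span a finite-dimensional space of bounded quotients
  of trigonometric polynomials. On it, $L^2(\eta)$ and $L^2(\eta')$
  both define norms, which are therefore equivalent. The Ces\`{a}ro
  means of $\cG^n\phi$ tend to $\int\phi\dd\eta$ in the first norm and
  to $\int\phi\dd\eta'$ in the second. Hence $\eta=\eta'$, and $p=p'$
  follows as before.
\end{proof}

\subsection{Examples}

Let $\varrho_m\colon 0\mapsto01^m,\ 1\mapsto0$ be the family of
\cite{BGM}, with $\lambda_m^2=\lambda_m+m$. It is of non-PV type when
$m>1$ is not a product of two consecutive integers.

\begin{coro}\label{coro:family}
  Let\/ $\varrho_m$ and\/ $\varrho_{m'}$ be of non-PV type, with tile
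  lengths\/ $(\lambda_m,1)$ and\/ $c\,(\lambda_{m'},1)$. If\/ $m=m'$
  and\/ $c\in\lambda_m^\ZZ$, the two flows are spectrally isomorphic.
  In all other cases, their continuous spectra, dynamical as well as
  diffraction, are mutually singular.
\end{coro}

\begin{proof}
  First, $\lambda_m$ is not a proper power in $\QQ(\lambda_m)$. Let
  $\lambda_m=\beta^j$ with $\beta>1$ in this field, and let
  $\beta^\star$ be its conjugate. As
  $(\beta^\star)^j=1-\lambda_m<0$, the exponent $j$ is odd and
  $-\beta<\beta^\star<0$. The trace $\beta-|\beta^\star|$ is a
  positive integer, so
  $1=\beta^j-|\beta^\star|^j\geqslant\beta^{j-1}$, which gives $j=1$.

  If the continuous spectra are not mutually singular, we have
  $\lambda_m^n=\lambda_{m'}^{n'}$ with coprime $n$ and $n'$. Then,
  $\lambda_m=\beta^{n'}$ and $\lambda_{m'}=\beta^n$ for some $\beta$
  in the common field, so $m=m'$. By Theorem~\ref{thm:binary}, the
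  admissible factors $c$ are those with $p(cz)\equiv p(z)$, and they
  form a group that contains $\lambda_m$. By Theorem~\ref{thm:cobham},
  this group is discrete and contained in $\QQ(\lambda_m)$. It is thus
  generated by $\lambda_m$.
\end{proof}

\begin{remark}
  Let $\mathfrak{m}(\det B)$ be the mean of $\log|\det B|$ over
  $\widehat L$, which is a logarithmic Mahler measure. By
  Theorem~\ref{thm:binary}(4), the number
  $\mathfrak{m}(\det B)/\log\lambda$ is a spectral invariant. It
  vanishes for $0\mapsto0111$, $1\mapsto0$. For $0\mapsto1011$,
  $1\mapsto0$, which has the same substitution matrix, one finds
  $\mathfrak{m}(\det B)=\mathfrak{m}(1+X+Y)>0$; see \cite{Smy}. So,
  these two rules are spectrally disjoint at all scales.

  On the other hand, reversing the words of $\zeta_2$ in a composition
  $\zeta_1\circ\zeta_2$ of binary substitutions does not change
  $|\det B|$. Indeed, the corresponding factor of $B$ is replaced by
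  its complex conjugate, up to unitary diagonal matrices. If the
  composition is of non-PV type, this operation thus produces a
  spectrally isomorphic flow. \exend
\end{remark}

\section*{Appendix}

It remains to prove Lemma~\ref{lem:many}. The space $\cK$ is of the
kind studied by Kre\u{\i}n and de Branges \cite{dB}, and the use of a
self-adjoint extension is borrowed from that theory.

\begin{proof}[Proof of Lemma~$\ref{lem:many}$]
  By the Paley--Wiener theorem, $\cP$ is closed under multiplication
  by $k$ and under complex conjugation on $\RR$. Also,
  $\Phi/(k-z)\in\cP$ whenever $\Phi\in\cP$ vanishes at $z\in\CC$.

  Let $J$ be the closure of multiplication by $k$ on $\cP$, as a
  symmetric operator in $\cK$. Its deficiency indices are at most $1$,
  because $(k\pm\mathrm{i})\cP$ has codimension $1$ in $\cP$. They are
  equal, because $J$ commutes with a conjugation
  \cite[Thm.~X.3]{ReS}. So, $J$ has a self-adjoint extension
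  $\tilde J$ in $\cK$, in whose domain that of $J$ has codimension at
  most $1$.

  For $\xi\in2b\,\ZZ$, let $\cK_\xi$ be the spectral subspace of
  $\tilde J$ for $[\xi-b,\xi+b)$. Its elements in the domain of $J$
  satisfy \eqref{eq:near}. Thus, $\dim\cK_\xi\leqslant N$ always
  holds, and $\dim\cK_\xi\leqslant1$ if \eqref{eq:near} has no
  non-zero solution. In particular, $\tilde J$ has a basis of
  eigenvectors, with a locally finite set $\varLambda$ of eigenvalues.

  Suppose that the claim fails for some $q$. Then, any $q$ consecutive
  intervals of our partition contain at most $q+N(q/N)=2q$ points of
  $\varLambda$. Taking every $2q$-th point, we split $\varLambda$ into
  $2q$ sets, each with gaps of length at least
  $2b(q-1)\geqslant bq$.

  Let $\varLambda_i$ be one of them. By Ingham's inequality
  \cite{Ing}, on any interval of length larger than $1/(bq)$, the
  $L^2$-norm of $\sum_{z\in\varLambda_i}c_z\,\ee(zt)$ is equivalent to
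  the $\ell^2$-norm of the coefficients. Hence, the norms of such sums
  on $|t|\leqslant1/(bq)$ and on $|t|\leqslant3/(4bq)$ are equivalent,
  and they cannot be dense in $L^2$ of the larger interval. So, there
  is a non-zero $\phi_i\in L^2$, supported in $|t|\leqslant1/(bq)$,
  with $\widehat{\phi_i}=0$ on $\varLambda_i$. The convolution of all
  $\phi_i$ is supported in $|t|\leqslant2/b=\delta/2$. One further
  convolution with a smooth function gives an entire function
  $\Phi\in\cP$, not identically zero, that vanishes on $\varLambda$.

  For each $z\in\varLambda$, we have $\Phi=(\tilde J-z)\Phi_z$ with
  $\Phi_z\in\cP$. So, $\Phi$ is orthogonal to all eigenvectors, and
  vanishes $\tau$-a.e. The measure $\tau$ is thus carried by the
  discrete set of real zeros of $\Phi$. Dividing $\Phi$ by the
  appropriate power of $k-k_0$, we see that $\cK$ contains the
  indicator function of each atom $k_0$ of $\tau$. This gives
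  $\cK=L^2(\tau)$, contrary to our assumption.
\end{proof}

\end{document}
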